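\documentclass[a4paper,USenglish]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\title{A Short Proof that Resolution with Local Symmetry\\
Refutes Linear Equations Efficiently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schweitzer and Seebach proved that resolution with the local symmetry rule
(SRC-II) refutes every inconsistent system of bounded-width linear equations
over a fixed prime field $\Fp$ in polynomially many steps. We give a one-page
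proof. It branches on the unknowns in a fixed order and observes that, at each
depth, all branches fall into at most $m(p-1)$ classes of locally symmetric
ones, where $m$ is the number of equations.

For $n$ unknowns, the resulting refutation has length at most $2p^2mn$. The
width plays no role, and the degree of the polynomial no longer grows with $p$.
\end{abstract}

\section{Introduction}

Systems of linear equations over a finite field are easy to solve but can be
hard to refute by resolution. Urquhart~\cite{Urq87} showed that parity
constraints on expander graphs already require refutations of exponential
length.

One way to strengthen resolution is Krishnamurthy's symmetry rule~\cite{Kri85},
which replaces the repetition of an argument under a permutation of the
variables by a single step. In its \emph{global} form the permutation has to
preserve the whole formula. In its \emph{local} form only the clauses used by
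the argument matter. The corresponding calculi are called SR-I and SR-II, and
they become SRC-I and SRC-II if variables may also be
negated~\cite{Urq99,AU00}.

Schweitzer and Seebach~\cite{SS21} discovered that the local rule suffices for
linear equations. Their main theorem gives polynomial length SRC-II refutations
for all inconsistent systems over a fixed prime field whose \emph{width}, the
largest number of unknowns in one equation, is bounded. Their proof simulates
the addition of equations in resolution and examines when the symmetries of a
sum lift to its summands. When they do not, it uses linear duality to split the
system into two overlapping parts, and it finally solves the resulting
recurrence.

\subsection{Contribution}
We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Let $p$ be a prime. The standard CNF encoding of an inconsistent system of $m$
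linear equations in $n$ unknowns over $\Fp$, of any width, has a refutation of
length at most $2p(p-1)mn$ in SR-II, and hence in SRC-II.
\end{theorem}

The proof never forms a linear combination of equations. It rests on one
observation. Suppose that two vectors violate the same equation first and give
its left-hand side the same value. Then translation by their difference
preserves that equation and all earlier ones. We extend each partial assignment
to a vector whose first violation comes as late as possible. The earlier
equations and the violated one then suffice to refute the partial assignment,
so the translation is a legal local symmetry. Thus only $m(p-1)$ cases have to
be treated for each unknown.

A system of width $L$ involves at most $Lm$ unknowns, so our bound is at most
$2p^2Lm^2$. This implies the bound $\mathcal{O}(m^{\Theta(p)}p^{L+1})$ stated
in~\cite{SS21}. The exponent of $m$ that arises inside their proof is
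$\lambda=\log 2/\log\frac{p}{p-1}$. It exceeds $3$ for $p\ge5$, but it is less
than $2$ for $p=2$ and $p=3$. So that nothing is lost for these two fields, we
add a separate argument that recovers $\lambda$. It is not needed for the main
theorem.

\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelims} fixes the calculus and the encoding.
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:main}.
Section~\ref{sec:small} is the supplement on small fields.

\subsection{Related Work}
The closest work is~\cite{SS21}, which contains the only earlier proof of the
theorem that we know. We take from it the encoding and the idea of using
translations as symmetries. Section~\ref{sec:small} also borrows its way of
splitting a system. None of its results is assumed.

Keeping one representative from each class of symmetric partial assignments is
a familiar technique. Gaevoy~\cite{Gae26} uses dynamic programming of this kind
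for the binary pigeonhole principle and for Tseitin formulas on grids, with
global symmetries. Short symmetric refutations of Tseitin formulas go back to
Urquhart~\cite{Urq99}. Dixon, Ginsberg, Luks and Parkes~\cite{DGLP04} treat
parity constraints in a different calculus, whose clauses carry permutation
groups.

Imposing constraints one at a time, so that the symmetry group shrinks by a
small index at each step, is the tower-of-groups idea of Babai~\cite{Bab79} and
of Furst, Hopcroft and Luks~\cite{FHL80}. Feder and Vardi~\cite{FV98} apply it
to constraint satisfaction. What we add is the observation that such a tower
matches the side condition of the local symmetry rule, once each partial
assignment is placed at the first level where it has no solution.

For the limits of symmetry rules see~\cite{AU00,Sze05}. Tor\'an and
W\"orz~\cite{TW22} prove an exponential lower bound for SRC-I on graph
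isomorphism formulas.

\section{Preliminaries}\label{sec:prelims}

\subsection{Resolution and Local Symmetry}
A clause is a set of literals, a CNF formula is a set of clauses, and $\bot$ is
the empty clause. A \emph{renaming} is a permutation of the literals that
commutes with negation.

\begin{definition}
An \emph{SRC-II derivation} from a formula $F$ lists the clauses of $F$, the
\emph{axioms}, and continues with steps of two kinds.
\begin{itemize}
\item \emph{Resolution:} from earlier clauses $A\vee x$ and
$B\vee\overline{x}$, append $A\vee B$.
\item \emph{Local symmetry:} if a subsequence of the earlier clauses is a
derivation of $C$ from some $F'\subseteq F$, and $\sigma$ is a renaming with
$\sigma(F')\subseteq F$, append $\sigma(C)$.
\end{itemize}
The \emph{length} is the number of steps. A \emph{refutation} is a derivation
containing $\bot$. In \emph{SR-II}, renamings must map variables to variables.
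\end{definition}

There is no weakening rule. We say that a clause of a derivation \emph{rests
on} $F'\subseteq F$ if some subsequence is a derivation of it from $F'$. Every
clause of $F'$ rests on $F'$, and the definition gives three further facts.
\begin{enumerate}
\item[(R1)] A clause resting on $F'$ rests on every $F''$ with
$F'\subseteq F''\subseteq F$.
\item[(R2)] A resolvent of two clauses resting on $F'$ rests on $F'$. (Merge
the two subsequences.)
\item[(R3)] If $C$ rests on $F'$ and $\sigma(F')=F'$, then $\sigma(C)$ can be
appended in one step and rests on $F'$. (The step is also legal in a derivation
from $F'$.)
\end{enumerate}

\subsection{The Encoding of Linear Equations}
Fix an inconsistent system $\va_i\cdot\vx=b_i$ for $i=1,\dots,m$, in the
unknowns $\vx=(x_1,\dots,x_n)$ over $\Fp$. For each $j$ and each $c\in\Fp$, a
Boolean variable $\xi_{j,c}$ expresses that $x_j=c$. A \emph{partial
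assignment} is a map $\alpha\colon J\to\Fp$ with $J\subseteq\{1,\dots,n\}$. It
is forbidden by the clause
\[
C(\alpha):=\bigvee_{j\in J}\overline{\xi_{j,\alpha(j)}}.
\]
We say that a clause \emph{blocks} $\alpha$ if it is a subset of $C(\alpha)$.

The standard encoding $F$ of the system~\cite{SS21} consists of
\begin{itemize}
\item the clauses $V_j:=\bigvee_{c\in\Fp}\xi_{j,c}$ for $j=1,\dots,n$, and
\item for each equation, the clauses $C(\alpha)$, where $\alpha$ assigns
exactly the unknowns with non-zero coefficient in that equation and violates
it.
\end{itemize}
Let $F_i$ consist of $V_1,\dots,V_n$ and the clauses of the first $i$
equations. Thus $F_1\subseteq\dots\subseteq F_m=F$.

For $\vd\in\Fp^n$, the \emph{translation} $\tau_\vd$ is the renaming
$\xi_{j,c}\mapsto\xi_{j,c+d_j}$. It fixes every $V_j$. If $\va_i\cdot\vd=0$,
then adding $\vd$ permutes the assignments that violate equation $i$, so
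$\tau_\vd$ permutes the clauses of that equation.

\section{Quadratic-sized Refutations for Linear Equations}\label{sec:main}

\subsection{Branching on an Unknown}
We start with the usual way to combine the branches of a case distinction.

\begin{lemma}\label{lem:branch}
Let $\alpha$ leave $x_j$ unassigned, and let $V_j\in F'\subseteq F$. Suppose
that for every $c\in\Fp$ a derivation contains a clause $D_c$ that rests on
$F'$ and blocks the extension of $\alpha$ by $x_j=c$. Then at most $p$ further
steps yield a clause that rests on $F'$ and blocks $\alpha$.
\end{lemma}

\begin{proof}
If some $D_c$ does not contain $\overline{\xi_{j,c}}$, it already blocks
$\alpha$. Otherwise resolve $V_j$ with $D_0,\dots,D_{p-1}$ in turn. The result
is $\bigcup_c\bigl(D_c\setminus\{\overline{\xi_{j,c}}\}\bigr)\subseteq
C(\alpha)$, and it rests on $F'$ by (R2).
\end{proof}

\subsection{Local Symmetry between Prefixes}
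A \emph{prefix} of length $k$ is an assignment to $x_1,\dots,x_k$. Since the
system is inconsistent, every vector in $\Fp^n$ has a first violated equation.

\begin{definition}
For each prefix $\alpha$, fix a vector $\vx^\alpha\in\Fp^n$ extending $\alpha$
whose first violated equation has the largest possible index. This index is the
\emph{level} $\ell(\alpha)$. The \emph{type} of $\alpha$ is the pair
$\bigl(\ell(\alpha),\ \va_{\ell(\alpha)}\cdot\vx^\alpha\bigr)$.
\end{definition}

There are at most $m(p-1)$ types, because the second entry differs from
$b_{\ell(\alpha)}$. Extending a prefix cannot increase its level, because the
maximum is then taken over fewer vectors.

\begin{lemma}\label{lem:type}
If two prefixes $\beta$ and $\gamma$ have the same length and the same type,
with level $i$, then some translation preserves $F_i$ and maps $C(\beta)$ to
$C(\gamma)$.
\end{lemma}

\begin{proof}
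Let $\vd:=\vx^\gamma-\vx^\beta$. For $h<i$ we have $\va_h\cdot\vd=0$, since
both vectors satisfy equation $h$. We also have $\va_i\cdot\vd=0$, since the
types agree. Hence $\tau_\vd(F_i)=F_i$. Adding $\vd$ turns $\beta$ into
$\gamma$, so $\tau_\vd(C(\beta))=C(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a prefix $\alpha$ \emph{settled} if the derivation built so far contains a
clause that blocks $\alpha$ and rests on $F_{\ell(\alpha)}$. For
$k=n,n-1,\dots,0$ we extend the derivation so that
\begin{equation}\label{eq:inv}
\text{every type that occurs at length $k$ has a settled prefix of length $k$.}
\tag{$*$}
\end{equation}

For $k=n$ no step is needed. A prefix $\alpha$ of length $n$ violates equation
$\ell(\alpha)$, so it is blocked by an axiom in $F_{\ell(\alpha)}$.

Now let $k<n$ and assume \eqref{eq:inv} for $k+1$. For each type that occurs at
length $k$, choose one prefix $\alpha$ of that length and type, and settle it
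as follows. Let $\gamma$ be any of the $p$ extensions of $\alpha$ to length
$k+1$. By \eqref{eq:inv}, some settled prefix $\beta$ has the same length and
type as $\gamma$. Apply the translation of Lemma~\ref{lem:type} to the clause
that settles $\beta$. By (R3), this single step gives a clause that blocks
$\gamma$ and rests on $F_{\ell(\gamma)}$. Since $\ell(\gamma)\le\ell(\alpha)$,
the clause rests on $F_{\ell(\alpha)}$ by (R1). After doing this for all $p$
extensions, Lemma~\ref{lem:branch} settles $\alpha$ in at most $p$ more steps.

Each of the $n$ rounds thus takes at most $2p$ steps for each of at most
$m(p-1)$ types. At $k=0$ the empty prefix is settled, and the only clause that
blocks it is $\bot$. All renamings used are translations, so we have an SR-II
refutation of length at most $2p(p-1)mn$.
\end{proof}

\begin{remark*}
The bound is also polynomial in the number $|F|$ of clauses. Indeed
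$n\le|F|$, and an inconsistent system over a field has an inconsistent
subsystem of at most $n+1$ equations. Moreover, the proof never divides. So
Theorem~\ref{thm:main} holds over every finite ring, with the size of the ring
in place of $p$.
\end{remark*}

\section{Subquadratic-sized Refutations over Small Fields}\label{sec:small}

This supplement recovers the exponent $\lambda=\log 2/\log\frac{p}{p-1}\ge1$
of~\cite{SS21}. The split in Case~2 below and its recurrence are adapted from
that paper.

\begin{theorem}\label{thm:small}
The standard encoding of an inconsistent system over $\Fp$ with $N$ non-zero
coefficients has an SR-II refutation of length at most $2pN^\lambda$.
\end{theorem}

For width $L$ we have $N\le Lm$. The bound is then $4Lm$ over $\mathbb{F}_2$
and at most $6(Lm)^{1.71}$ over $\mathbb{F}_3$.

\begin{proof}
For a set $S$ of equations, let $F_S$ consist of their clauses and
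$V_1,\dots,V_n$. Given a partial assignment $\alpha$, the \emph{weight} of an
equation is the number of unassigned unknowns occurring in it. Let $w$ be the
total weight of $S$. We show by induction on $w$: \emph{if no solution of $S$
extends $\alpha$, then a clause blocking $\alpha$ can be derived from $F_S$ in
at most $2pw^\lambda$ steps.} The theorem is the case of empty $\alpha$.

We may assume that $S$ is minimal with this property. If $S$ contains an
equation of weight $0$, then by minimality $\alpha$ violates it, and an axiom
blocks $\alpha$. This covers $w=0$. Otherwise choose an unassigned $x_j$ that
occurs in $S$, and let $\alpha_c$ be the extension of $\alpha$ by $x_j=c$. By
Lemma~\ref{lem:branch}, it suffices to block every $\alpha_c$ and to spend $p$
further steps.

\smallskip\noindent
Case 1: \emph{Some $\vd$ vanishes on the domain of $\alpha$, has $d_j=1$, and
satisfies $\va_i\cdot\vd=0$ for all $i\in S$.}
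Block $\alpha_0$ by induction, and apply the translations $\tau_{c\vd}$ for
$c\ne0$. The total is at most $2p(w-1)^\lambda+2p-1\le2pw^\lambda$.

\smallskip\noindent
Case 2: \emph{There is no such $\vd$.}
Substitute $\alpha$ into $S$. The linear form $x_j$ vanishes on the common
kernel of the left-hand sides. So some linear combination of the equations,
with coefficient vector $\vv$, reads $x_j=e$ for a constant $e$. Another one,
$\vy$, reads $0=1$, and by minimality no entry of $\vy$ is zero. The
combination $\vv+(c-e)\vy$ reads $x_j=c$. Let $Z_c$ be the set of equations
with coefficient zero in it, and let $w_c$ be the weight of $Z_c$. The sets
$Z_c$ partition $S$, and none of them is all of $S$. Choose $s\ne t$ such that
$w_s$ and $w_t$ are the largest and second largest weights. Then
\[
w_s\ge w/p \qquad\text{and}\qquad w_t\ge(w-w_s)/(p-1)>0 .
\]

Under $\alpha$, the set $S\setminus Z_c$ implies $x_j=c$, and $x_j$ occurs in
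it. By induction we can therefore block $\alpha_t$ from $F_{S\setminus Z_s}$ in
$2p(w-w_s-1)^\lambda$ steps, and $\alpha_s$ from $F_{S\setminus Z_t}$ in
$2p(w-w_t-1)^\lambda$ steps.

By minimality, $S\setminus Z_s$ has a solution $\vz$ extending $\alpha$, and
$z_j=s$. For $\mu\ne0$, the map $\vx\mapsto\vz+\mu(\vx-\vz)$ multiplies
$\va_i\cdot\vx-b_i$ by $\mu$ for each $i\in S\setminus Z_s$. Hence the renaming
$\xi_{h,c}\mapsto\xi_{h,\,z_h+\mu(c-z_h)}$ preserves $F_{S\setminus Z_s}$. It
maps $C(\alpha_t)$ to $C(\alpha_{s+\mu(t-s)})$, so $p-2$ symmetry steps block
the remaining $\alpha_c$.

Using $(r-1)^\lambda+1\le r^\lambda$ for $r\ge1$, the total is at most
\[
2p\bigl((w-w_s)^\lambda+(w-w_t)^\lambda\bigr)\le 2pw^\lambda\,g(w_s/w),
\quad\text{where}\quad
g(u):=(1-u)^\lambda+\Bigl(1-\frac{1-u}{p-1}\Bigr)^{\lambda}.
\]
The function $g$ is convex on $[1/p,1]$, with $g(1/p)=2(1-1/p)^\lambda=1$ and
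$g(1)=1$. Thus $g(w_s/w)\le1$, which completes the induction.
\end{proof}

\end{document}
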